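\documentclass[10pt]{amsart}

\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{unnumberedremark}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mhat}{\widehat{\mathcal{M}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bbar}{\overline{\mathcal{B}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\disc}{disc}

\title[Diagonals and non-tautological cycles]{Diagonals, binary sextics, and
non-tautological cycles on moduli spaces of curves}
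\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arena, Canning, Clader, Haburcak, Li, Mok, and Tamborini that $\M_{g,n}$ carries non-tautological algebraic cohomology classes for infinitely many $(g,n)$, including $n=0$ with $g=12$ or $g\geq 16$. We pull back to a small open subset of a boundary stratum. There, all boundary classes and all tautological classes of positive degree vanish, while the double cover cycle becomes a diagonal. The holomorphic forms that detect this diagonal are written down using classical invariant theory, with no appeal to mixed Hodge structures or Siegel modular forms. The same argument gives the extension of the theorem due to Faro and Tamborini.
\end{abstract}

\maketitle

\section*{Introduction}

The tautological rings $RH^*(\Mbar_{g,n})\subseteq H^*(\Mbar_{g,n})$ are obtained from the fundamental classes by taking linear combinations, products, and pushforwards along gluing and forgetful maps. The image $RH^*(\M_{g,n})$ of this ring in $H^*(\M_{g,n})$ is generated by the $\kappa$ and $\psi$ classes \cite[Appendix A]{GP}. Most algebraic cycles that one meets have tautological classes, and it takes some effort to find one that does not.

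Graber and Pandharipande \cite{GP} found such a cycle on $\M_{2,20}$, a locus of bielliptic curves. Van Zelm \cite{vZ} treated $\M_{g,2m}$ for all $g\geq 2$ with $g+m=12$. The first infinite family of examples on the open moduli spaces is due to Arena, Canning, Clader, Haburcak, Li, Mok, and Tamborini \cite{ACC}, whose argument Faro and Tamborini \cite{FT} then adapted to allow further marked points. A recent survey is \cite{Larson}. The purpose of this note is to give a simpler proof of these results.

\begin{thmA}
Let $g\geq 2$ and $m\geq 0$ satisfy $g+m=12$ or $g+m\geq 16$. If $g\leq 3$, assume also that $g+m$ is even. Then $H^*(\M_{g,n})$ contains a non-tautological algebraic class for every $n\geq 2m$.
\end{thmA}

\begin{unnumberedremark}
The case $n=2m$ is \cite[Theorem A]{ACC}. As $m$ and $n$ vary, one obtains all pairs with $2\leq g\leq 12$ and $2g+n\geq 24$, and all pairs with $g\geq 2$ and $2g+n\geq 32$. This is the main theorem of \cite{FT}.
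\end{unnumberedremark}

We keep the cycles of \cite{GP,vZ,ACC}, namely the loci $\B=\B_{g\to h,0,2m}\subseteq\M_{g,2m}$ of double covers of genus-$h$ curves with $m$ pairs of conjugate points. We also keep two ideas from those papers. The first, from \cite{GP,vZ}, is that $\Bbar$ pulls back to a diagonal under a gluing map. The second, from \cite{ACC}, is that holomorphic forms detect this diagonal. Together they lead to the following criterion.

\begin{thmB}
Let $h\geq 1$, $g\geq 2h$, and $m\geq 0$. Put $k=g-2h+m+1$ and $d=3h-3+k$. If $H^{d,0}(\Mbar_{h,k})\neq 0$, then
\[[\B_{g\to h,0,2m}]\in H^{2d}(\M_{g,2m})\]
is non-tautological, and so is its pullback to $\M_{g,n}$ for every $n\geq 2m$.
\end{thmB}

In \cite{ACC,FT}, this is proved under the extra hypothesis that $m\geq 1$ or $g\geq 4h+2$. The proof there computes a fiber product with a space of admissible covers, and then follows one Hodge--K\"unneth component through a case analysis of the boundary divisors. We instead restrict the gluing map to
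\[j\colon U\times U\longrightarrow \Mbar_{g,2m},\]
where $U\subseteq\M_{h,k}$ is a sufficiently small Zariski open set. The curves in $U$ have no symmetries, so $j^{-1}(\Bbar)$ is easily seen to be the diagonal. Their tangent lines at the marked points are trivialized, so the nodes can be smoothed continuously over all of $U\times U$, and $j^*$ factors through $H^*(\M_{g,2m})$. The $\kappa$ and $\psi$ classes vanish on $U$. All that is left is to see that the diagonal of $U$ has nonzero class, which follows from $\int\omega\wedge\overline{\omega}\neq 0$ for a holomorphic $d$-form $\omega\neq0$.

To deduce Theorem A, one needs such forms for $h=1$ and $h=2$. The case $h=2$ is the deepest ingredient of \cite{ACC}, and \cite{FT} quotes it. It rests on the cohomology of local systems on $\mathcal{A}_2$, through theorems of Faltings--Chai and Petersen, and on dimension formulas for vector-valued Siegel cusp forms. We obtain the forms from the projection formula and three classical covariants of a binary sextic.

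\begin{unnumberedremark}
The tools used here are not new. The smoothing of nodes is the usual gluing of surfaces along boundary circles; it replaces a normal bundle computation in \cite{vZ,ACC}. Lemma~\ref{lem:diagonal} is a version of the argument of Bloch and Srinivas \cite{BS}. The passage from invariants and covariants of sextics to sections of Hodge bundles is due to Igusa \cite{Igusa} and Cl\'ery--Faber--van der Geer \cite{CFG}; see also \cite{GK}. The pole bounds in Lemma~\ref{lem:poles} can be read off from the theta expansions in \cite{CFG}, but we prove them directly. An explicit form on $\Mbar_{2,14}$ appears in \cite[Section 3.5]{FP}, and holomorphic forms in genus two are studied further, by means of Siegel modular forms, in \cite{CLPW}.
\end{unnumberedremark}

We work over $\CC$ and regard moduli spaces as stacks. Cohomology has rational coefficients unless indicated otherwise.

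\section{Preliminaries on double covers and gluing}
\label{sec:gluing}

In this section, $g,h,m,k,d$ are as in Theorem B, and $r=k-m=g-2h+1\geq 1$. We make no assumption on holomorphic forms, but we require $k\geq 3$ if $h=1$.

\subsection{Double cover cycles}

\begin{definition}
Let $\B=\B_{g\to h,0,2m}$ be the locus of curves $(C;p_1,\dots,p_{2m})$ in $\M_{g,2m}$ having an involution $\tau$ such that
\begin{equation}\label{eq:tau}
\tau(p_{2a-1})=p_{2a}\ \text{ for }1\leq a\leq m,\qquad C/\tau\text{ has arithmetic genus }h.
\end{equation}
Let $\Bbar$ be its closure in $\Mbar_{g,2m}$.
\end{definition}

For smooth $C$, the genus condition says that $\tau$ has $2r$ fixed points. The quotient curve, its $2r$ branch points, and the images of the $m$ pairs vary freely and determine the pointed cover up to finitely many choices. Since $C$ has finitely many involutions, $\B$ has pure dimension $3h-3+2r+m$, and hence codimension $d$.

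Every curve in $\Bbar$ has an involution satisfying \eqref{eq:tau}. Indeed, in a one-parameter degeneration the involution extends by uniqueness of stable models, and the dimension of $H^1(C/\tau,\OO)=H^1(C,\OO)^\tau$ stays constant. In particular, $\Bbar\cap\M_{g,2m}=\B$.

\subsection{A small open set and its diagonal}

Fix a nonempty Zariski open set $U\subseteq\M_{h,k}$ such that
\begin{enumerate}[label=(\roman*)]
\item no curve in $U$ has a nontrivial automorphism preserving its unordered set of marked points;
\item the $k$ cotangent line bundles are trivial on $U$;
\item $\kappa_a=0$ in $H^*(U)$ for all $a\geq 1$.
\end{enumerate}
Such a set exists. Condition (i) is open. For $h\geq 2$, it holds when the points lie in distinct free orbits of the finite automorphism group. For $h=1$, it holds when the only automorphisms are $z\mapsto\pm z+c$ and the $k\geq3$ points are linearly independent over $\mathbb{Z}$. For (ii) and (iii), remove the zeros and poles of a rational section of each line bundle, and the supports of cycles representing $\kappa_1,\dots,\kappa_d$. By (i), $U$ is a smooth irreducible variety of dimension $d$.

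Define $j\colon U\times U\to\Mbar_{g,2m}$ as follows. Given $(C_1;x_1,\dots,x_k)$ and $(C_2;y_1,\dots,y_k)$, glue $x_a$ to $y_a$ for $1\leq a\leq r$, and order the remaining points as $x_{r+1},y_{r+1},\dots,x_k,y_k$. Let $\Delta\subseteq U\times U$ be the diagonal.

\begin{proposition}\label{prop:pullback}
We have $j^*[\Bbar]=c\,[\Delta]$ for some rational number $c>0$.
\end{proposition}

\begin{proof}
We show that $j^{-1}(\Bbar)=\Delta$ as sets. This suffices, because $\Mbar_{g,2m}$ is smooth, $\Delta$ is irreducible of the expected codimension $d$, and proper intersections have positive multiplicities \cite[Proposition 7.1 and Section 8.2]{Fulton}.

Suppose that the glued curve $C=C_1\cup C_2$ lies in $\Bbar$, and let $\tau$ satisfy \eqref{eq:tau}. If $\tau$ preserved both components, it would be the identity by (i), which is impossible since $g>h$. So $\tau$ exchanges them. Then $C/\tau$ has normalization $C_1$, of genus $h$, and it has a node for each pair of nodes exchanged by $\tau$. As its arithmetic genus is $h$, every node of $C$ is fixed. Thus $\tau(x_a)=y_a$ for all $1\leq a\leq k$, and the two pointed curves are isomorphic.

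Conversely, glue two copies of one pointed curve. Choose a local coordinate at each $x_a$ with $a\leq r$, and call its two copies $u_a$ and $v_a$. Smooth each node $u_av_a=0$ to $u_av_a=t$. The exchange of the two copies persists for small $t\neq 0$, and its fixed points are the $2r$ points $u_a=v_a=\pm\sqrt t$. The smoothed curves therefore lie in $\B$, and their limit lies in $\Bbar$.
\end{proof}

\subsection{Passing to the interior}

Put $j_{2m}=j$. For $n>2m$, define $j_n\colon U\times U\to\Mbar_{g,n}$ by inserting at the first node a fixed smooth rational curve carrying the $n-2m$ extra markings. Forgetting these markings turns $j_n$ back into $j$.

\begin{proposition}\label{prop:vanishing}
Let $\alpha\in H^q(\Mbar_{g,n})$ with $q>0$. If the restriction of $\alpha$ to $\M_{g,n}$ is tautological, then $j_n^*\alpha=0$.
\end{proposition}

\begin{proof}
Under gluing, a $\psi$ class pulls back to a $\psi$ class of one component, and $\kappa_a$ pulls back to the sum of the classes $\kappa_a$ of the components \cite[Appendix A]{GP}. By (ii) and (iii), $j_n^*$ kills the $\psi$ classes and all $\kappa_a$ with $a\geq1$. After subtracting a homogeneous polynomial in these classes, we may assume that $\alpha$ restricts to zero on $\M_{g,n}$.

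Let $\rho\colon\Mhat_{g,n}\to\Mbar_{g,n}$ be the real oriented blow-up of the boundary; see \cite[Sections X.9 and XV.8]{ACG}. Locally, it replaces the smoothing parameter of each node by its polar coordinates in $[0,\varepsilon)\times S^1$. Thus $\Mhat_{g,n}$ is an orbifold with corners whose interior is $\M_{g,n}$. Restriction to the interior is an isomorphism on cohomology, so $\rho^*\alpha=0$.

A point of $\Mhat_{g,n}$ is a stable curve together with a real ray, for each node, in the normal line to the corresponding branch of the boundary. This line is the tensor product of the two tangent lines at the node. Along $j_n$, all these tangent lines form trivial bundles, by (ii). Hence $j_n=\rho\circ s$ for some continuous map $s\colon U\times U\to\Mhat_{g,n}$, and $j_n^*\alpha=s^*\rho^*\alpha=0$.
\end{proof}

\section{Holomorphic forms and binary sextics}
\label{sec:forms}

We need holomorphic forms because they keep the diagonal nonzero, however small $U$ may be.

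\begin{lemma}\label{lem:diagonal}
Let $U$ be a smooth variety of dimension $d$ with a nonzero square-integrable holomorphic $d$-form $\omega$. Then $[\Delta]\neq 0$ in $H^{2d}(U\times U)$.
\end{lemma}

\begin{proof}
Let $V$ be a smooth compactification of $U$, and let $Z=V\smallsetminus U$. Being square-integrable, $\omega$ extends holomorphically to $V$. It is closed, and it vanishes on each stratum of a stratification of $Z$ by smooth varieties, since these have complex dimension less than $d$. Its integral over any $d$-simplex of a compatible semialgebraic triangulation of $Z$ is therefore zero. So $[\omega]$ vanishes in $H^d(Z;\CC)$, and it lifts to a class $\xi\in H^d(V,Z;\CC)=H^d_c(U;\CC)$. The pairing of $[\Delta]$ with $\xi\times\overline{\xi}\in H^{2d}_c(U\times U;\CC)$ is
\[\int_U\xi\cup\overline{\xi}=\int_V\omega\wedge\overline{\omega}\neq 0.\qedhere\]
\end{proof}

We now construct forms. On any moduli space of stable curves, write $K$ for the canonical bundle, $\EE$ for the Hodge bundle, and $\lambda=\det\EE$. The forgetful map $\pi\colon\Mbar_{h,\ell+1}\to\Mbar_{h,\ell}$ is the universal curve, so
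\[K=\pi^*K\otimes\omega_\pi,\qquad \pi_*\omega_\pi=\EE,\qquad \pi^*\EE=\EE.\]
Applying the projection formula once for each forgotten point gives
\begin{equation}\label{eq:projection}
H^{3h-3+k,0}(\Mbar_{h,k})=H^0(\Mbar_{h,k},K)=H^0\big(\Mbar_{h,\ell},K\otimes\EE^{\otimes(k-\ell)}\big)
\end{equation}
whenever $0\leq\ell\leq k$ and $2h-2+\ell>0$. In genus one, this recovers a well-known fact.

\begin{proposition}\label{prop:genus1}
We have $H^{k,0}(\Mbar_{1,k})\neq 0$ if and only if $k=11$ or $k\geq 15$ is odd.
\end{proposition}

\begin{proof}
The Weierstrass equation identifies $\Mbar_{1,1}$ with the weighted projective stack $\mathbb{P}(4,6)$, on which $\EE=\OO(1)$ and $K=\OO(-10)$. By \eqref{eq:projection} with $\ell=1$, the space $H^{k,0}(\Mbar_{1,k})$ is the part of weight $k-11$ in a polynomial ring with generators of weights $4$ and $6$.
\end{proof}

In genus two, the equation of the curve again supplies the forms.

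\begin{proposition}\label{prop:genus2}
We have $H^{k+3,0}(\Mbar_{2,k})\neq 0$ for every even $k\geq 14$.
\end{proposition}

Let $\delta_0,\delta_1\subseteq\Mbar_2$ be the divisors of curves with a non-separating and a separating node, respectively. The Picard group of $\Mbar_2$ is torsion-free, and in it one has $10\lambda=\delta_0+2\delta_1$ (see \cite{Cornalba}) and $K=13\lambda-2\delta_0-2\delta_1$ (see \cite[Section XIII.7]{ACG}). Hence
\begin{equation}\label{eq:K}
K\cong\lambda^{-7}(2\delta_1).
\end{equation}
We may therefore use sections that have a double pole along $\delta_1$.

Let $X,Y$ be a local frame of $\EE$, and put $z=X/Y$ and $w=dz/Y$. A smooth fiber of the universal curve then has equation $w^2=F(z,1)$ for a binary sextic $F$, with $X=z\,dz/w$ and $Y=dz/w$. The Wronskian $W=Y\,dX-X\,dY$ is a regular section of $\omega_\pi^{3}$. It equals $wY^3$, so $W^2=F(X,Y)$. A change of frame multiplies $W$ by the determinant, so
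\[f=F(X,Y)\otimes(X\wedge Y)^{-2}\]
is a well-defined section of $\Sym^6\EE\otimes\lambda^{-2}$ on $\M_2$. On an irreducible stable curve, $z$ is nonconstant. Over the locus of such curves, $\Sym^6\EE$ is thus a subbundle of $\pi_*\omega_\pi^6$, and the regularity of $W^2$ gives that of $f$. So $\delta_1$ is the only divisor along which $f$ can have a pole.

A \emph{covariant} of degree $e$ and order $p$ is an $\mathrm{SL}_2$-equivariant polynomial map $\Phi$, homogeneous of degree $e$, from binary sextics to binary forms of degree $p$. The action of scalar matrices shows that $p$ is even and that $\Phi\colon\Sym^6\to\Sym^p\otimes\det^{3e-p/2}$ is $\mathrm{GL}_2$-equivariant. Therefore
\begin{equation}\label{eq:covariant}
\Phi(f)\in H^0\big(\Mbar_2\smallsetminus\delta_1,\ \Sym^p\EE\otimes\lambda^{e-p/2}\big).
\end{equation}
This section is nonzero if $\Phi$ is, since every sextic with distinct roots occurs as some $F$. Besides $F$ itself, we use two classical covariants.
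\begin{itemize}
\item Let $J=F_XH_Y-F_YH_X$, where $H=F_{XX}F_{YY}-F_{XY}^2$ is the Hessian. It has degree $3$ and order $12$. The Hessians of $X^3Y^3$ and $X^6+Y^6$ are both nonzero multiples of $X^4Y^4$, so $J(X^3Y^3)=0$ and $J(X^6+Y^6)\neq 0$.
\item Let $I=\sum\disc(P)\disc(Q)$, summed over the ten ways to group the six linear factors of $F=PQ$ into two cubics. Here $\disc$ is the product of the squared determinants of the three pairs of linear factors. The sum is symmetric in the six factors and has degree $4$ in each, so $I$ is a covariant of degree $4$ and order $0$. It is positive when the factors are real and pairwise non-proportional, so $I\neq0$.
\end{itemize}

\begin{lemma}\label{lem:poles}
Along $\delta_1$, the section $f$ has at most a simple pole, $J(f)$ has at most a double pole, and $I(f)$ is regular.
\end{lemma}

\begin{proof}
For general constants $a_i,b_i$ and small $t\neq0$, consider the curves $w^2=t^{-1}G_t(z,1)$, where
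\[G_t(X,Y)=\prod_{i=1}^3(X-ta_iY)(Y-tb_iX).\]
To find the stable limit, put $x=t/z$, $y=tw/z^2$, $x'=tz$, and $y'=tw/z$. With $R=\prod_i(1-a_ix)(1-b_ix')$, we have
\[xx'=t^2,\qquad y^2=xR,\qquad y'^2=x'R,\qquad yy'=tR.\]
At $t=0$, these equations describe the genus-one curves $y^2=x\prod_i(1-a_ix)$ and $y'^2=x'\prod_i(1-b_ix')$, joined at the origin. This is a general point of $\delta_1$. Since $R$ is a unit at the node, the last equation shows that the family is transverse to $\delta_1$. Moreover,
\[Y=-\frac{dx}{y}=\frac{t}{x'}\,X,\qquad X=\frac{dx'}{y'}=\frac{t}{x}\,Y.\]
So $Y$ specializes to a nonzero regular differential on the first component and to zero on the second, and $X$ does the opposite. Thus $X,Y$ remain a frame of $\EE$ at $t=0$, and pole orders along $\delta_1$ can be read off from
\[f=t^{-1}G_t,\qquad J(f)=t^{-3}J(G_t),\qquad I(f)=t^{-4}I(G_t).\]

The claim for $f$ is now clear. Since $G_0=X^3Y^3$, we have $J(G_t)=O(t)$. Among any three linear factors of $G_t$, two coincide at $t=0$. Hence each cubic factor has discriminant $O(t^2)$, and $I(G_t)=O(t^4)$.
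\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genus2}]
Write $k=14+2e$. The covariants $1,F,F^2,J$ have degrees $0,1,2,3$. Multiplying one of them by a power of $I$ gives a nonzero covariant $\Phi$ of degree $e$ and order $p\leq 12$. By Lemma~\ref{lem:poles}, $\Phi(f)$ has at most a double pole along $\delta_1$. By \eqref{eq:K} and \eqref{eq:covariant}, it is a nonzero global section of
\[\Sym^p\EE\otimes\lambda^{e-p/2}(2\delta_1)\ \cong\ K\otimes\Sym^p\EE\otimes\lambda^{(k-p)/2}.\]
This is a subbundle of $K\otimes\EE^{\otimes k}$, because $\Sym^p\EE\subseteq\EE^{\otimes p}$, $\lambda\subseteq\EE^{\otimes 2}$, and $p\leq k$. Now apply \eqref{eq:projection} with $\ell=0$.
\end{proof}

\section{Non-tautological cycles on the interior}
\label{sec:main}

It remains to combine the two previous sections.

\begin{proof}[Proof of Theorem B]
Let $\omega$ be a nonzero holomorphic $d$-form on $\Mbar_{h,k}$. If $h=1$, then $k\geq 11$ by Proposition~\ref{prop:genus1}, so in all cases we may choose $U$ as in Section~\ref{sec:gluing}. Since $\Mbar_{h,k}$ is compact, $\omega$ is square-integrable on $U$.

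Let $\alpha\in H^{2d}(\Mbar_{g,n})$ be the pullback of $[\Bbar]$ under the forgetful map. By Proposition~\ref{prop:pullback} and Lemma~\ref{lem:diagonal},
\[j_n^*\alpha=j^*[\Bbar]=c\,[\Delta]\neq 0.\]
As $d>0$, Proposition~\ref{prop:vanishing} shows that the restriction of $\alpha$ to $\M_{g,n}$ is non-tautological. This restriction is the pullback of $[\B]$.
\end{proof}

\begin{corollary}\label{cor:classes}
The following algebraic classes on $\M_{g,2m}$ are non-tautological, as are their pullbacks to $\M_{g,n}$ for all $n\geq 2m$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[\B_{g\to 1,0,2m}]$, if $g\geq 2$ and either $g+m=12$ or $g+m\geq 16$ is even;
\item $[\B_{g\to 2,0,2m}]$, if $g\geq 4$ and $g+m\geq 17$ is odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem B. In (a), we have $k=g+m-1$, and Proposition~\ref{prop:genus1} provides the form. In (b), we have $k=g+m-3$, and Proposition~\ref{prop:genus2} provides it.
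\end{proof}

Every pair $(g,m)$ in Theorem A falls under (a) or (b), according to the parity of $g+m$. This proves Theorem A.

\begin{thebibliography}{CLPW25}

\bibitem[ACC+24]{ACC}
V.~Arena, S.~Canning, E.~Clader, R.~Haburcak, A.~Q.~Li, S.~C.~Mok, and C.~Tamborini,
\emph{Holomorphic forms and non-tautological cycles on moduli spaces of curves}, arXiv:2402.03874.

\bibitem[ACG11]{ACG}
E.~Arbarello, M.~Cornalba, and P.~Griffiths,
\emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[BS83]{BS}
S.~Bloch and V.~Srinivas,
\emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983), 1235--1253.

\bibitem[CFG17]{CFG}
F.~Cl\'ery, C.~Faber, and G.~van der Geer,
\emph{Covariants of binary sextics and vector-valued Siegel modular forms of genus two}, Math. Ann. \textbf{369} (2017), 1649--1669.

\bibitem[CLPW25]{CLPW}
S.~Canning, H.~Larson, S.~Payne, and T.~Willwacher,
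\emph{FA-modules of holomorphic forms on $\Mbar_{g,n}$}, arXiv:2509.08774.

\bibitem[Cor07]{Cornalba}
M.~Cornalba,
\emph{The Picard group of the moduli stack of stable hyperelliptic curves}, Rend. Lincei Mat. Appl. \textbf{18} (2007), 109--115.

\bibitem[FP13]{FP}
C.~Faber and R.~Pandharipande,
\emph{Tautological and non-tautological cohomology of the moduli space of curves}, Handbook of moduli, Vol.~I, International Press, 2013, 293--330.

\bibitem[FT24]{FT}
D.~Faro and C.~Tamborini,
\emph{Non-tautological cycles on moduli spaces of smooth pointed curves}, arXiv:2410.04400.

\bibitem[Ful98]{Fulton}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GK23]{GK}
G.~van der Geer and A.~Kouvidakis,
\emph{Effective divisors on projectivized Hodge bundles and modular forms}, arXiv:2302.00329.

\bibitem[GP03]{GP}
T.~Graber and R.~Pandharipande,
\emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. \textbf{51} (2003), 93--109.

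\bibitem[Igu67]{Igusa}
J.~Igusa,
\emph{Modular forms and projective invariants}, Amer. J. Math. \textbf{89} (1967), 817--855.

\bibitem[Lar26]{Larson}
H.~Larson,
\emph{Chow rings, cohomology rings, and point counts of moduli spaces of curves}, arXiv:2606.29656.

\bibitem[vZ18]{vZ}
J.~van Zelm,
\emph{Nontautological bielliptic cycles}, Pacific J. Math. \textbf{294} (2018), 495--504.

\end{thebibliography}

\end{document}
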